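\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}

\begin{document}

\title[Controlled blowup for a 2D Boussinesq model]{A short proof of blowup with vorticity control for a 2D Boussinesq model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hoang, Orcan-Ekmekci, Radosz and Yang on finite time blowup, with two-sided vorticity bounds, for a model of the 2D Boussinesq equations. Away from the symmetry axis the Picard iteration for the model converges on every time interval, and we show that it preserves the vorticity bounds. No bootstrap argument is needed, all constants are explicit, and the bounds persist beyond the blowup time.
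\end{abstract}
\maketitle

\section{Introduction}
In the two-dimensional Boussinesq equations, a transported density $\rho$ generates vorticity $\om$ at the rate $\rho_{x_1}$. The computations of Luo and Hou \cite{LH} and the work of Kiselev and \v{S}ver\'ak \cite{KS} drew attention to flows which compress the fluid towards a hyperbolic point on the boundary. As a model for this scenario, Hoang, Orcan-Ekmekci, Radosz and Yang \cite{HORY} introduced the system
\begin{equation}\label{model}
\om_t+\bu\cdot\nabla\om=\frac{\rho}{x_1},\qquad \rho_t+\bu\cdot\nabla\rho=0
\end{equation}
on the first quadrant, with the velocity field
\begin{equation}\label{defQ}
\bu=(-x_1Q,\;x_2Q),\qquad
Q(\bx,t)=\iint_{\bx+S_\al}k(\by)\,\om(\by,t)\,d\by,\qquad
k(\by)=\frac{y_1y_2}{|\by|^4}.
\end{equation}
Here $\al>0$ is fixed and $S_\al=\{\bx: 0\le x_2\le\al x_1\}$. They proved that a large class of solutions blows up in finite time, while the vorticity stays between two negative powers of $x_1$ on an interval that expands towards the origin. The purpose of this paper is to give a simpler proof.

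\subsection{Motivation and discussion}
The proof in \cite{HORY} builds local solutions in a space of flow maps, establishes a continuation criterion, and then examines the first time at which a vorticity bound could fail. Its most delicate part shows that no particle enters a certain moving triangle through the slanted side. Two observations remove most of this work.
\begin{itemize}
\item For $\om\ge0$ all particles move to the left, and $Q(\bx,t)$ only involves the vorticity to the right of $\bx$. So nothing that happens near the axis $x_1=0$ affects the solution further out, and the Picard iteration converges in $\{x_1>0\}$ for \emph{all} times. It is then enough to check that one step of the iteration, which is a linear transport problem, preserves the bounds.
\item In \cite{HORY} the speed of the vertex of the triangle is taken from an estimate for $Q$ on the horizontal axis. This forces a comparison of the values of $Q$ at different polar angles, together with a smallness condition \cite[Lemmas 3 and 4]{HORY}. We move the vertex more slowly, using a lower bound for $Q$ that holds on the whole triangle. The comparison then reduces to the single line \eqref{hdot}, and two crude estimates of the kernel suffice.
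\end{itemize}

\subsection{Simplified picture of the blowup}
Suppose that $\om$ lies between the barriers $\phi_0x_1^{-p_0}$ and $\phi_1x_1^{-p_1}$, where $p_0+p_1=1$. Then $Q$ lies between the same two functions, up to a constant $c$ in the lower bound. A particle with $\rho=1$ gains vorticity at the rate $1/x_1$. As it moves to the left, it sees the lower barrier grow at a rate of at most $p_0\phi_0\phi_1/x_1$, and the upper barrier at a rate of at least $cp_1\phi_0\phi_1/x_1$. If
\[
p_0\phi_0\phi_1\le 1\le c\,p_1\phi_0\phi_1,
\]
which can be arranged for small $p_0$, its distance to both barriers increases. Its speed is at least $c\phi_0x_1^{1-p_0}$, so it reaches the axis in finite time.

\subsection{Related results}
The barriers, the relation $p_0+p_1=1$, the restriction on the product $\phi_0\phi_1$ and the moving triangle are all taken from \cite{HORY}. Except for the triangle, they also appear in the one-dimensional companion paper of Hoang and Radosz \cite{HR}. Both papers credit Denisov with the idea of starting from a singular steady state. We know of no proof of the theorem other than the one in \cite{HORY}.

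Simplified Biot--Savart laws of this kind were studied by Choi, Kiselev and Yao \cite{CKY}; see also Kiselev and Yang \cite{KY}. Kiselev and Tan \cite{KT} proved blowup for \eqref{model} with a different, incompressible velocity law. Their local existence proof iterates on the vorticity with factorial bounds, as our Lemma \ref{lem:picard} does. Passing closed conditions to the limit of an iteration is a standard device. What we add is its use here on a time interval that contains the blowup, together with the slower triangle. For the Boussinesq equations themselves, see the computer-assisted work of Chen and Hou \cite{CH}. No result from these papers is used below.

\subsection{Plan of the paper}
Section \ref{sec:problem} contains the statements. We solve the equations in Section \ref{sec:exist} and prove blowup in Section \ref{sec:sing}.

\section{Problem statement and main results}\label{sec:problem}
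Let $H=(0,\infty)\times[0,\infty)$, and write $\|\cdot\|_\infty$ for the supremum norm on $H$. Let $\cX$ be the class of $C^1$ functions with compact support in $H$; they need not vanish for $x_2=0$. A \emph{smooth solution} on $[0,T]$ is a $C^1$ solution $(\om,\rho)$ of \eqref{model}, \eqref{defQ} whose support lies in a fixed compact subset of $H$ for all $t\in[0,T]$. The \emph{lifespan} $T_s$ is the supremum of the $T$ for which such a solution exists.

\begin{theorem}\label{thm:exist}
Let $\om_0,\rho_0\in\cX$ be nonnegative and supported in $\{x_1<4\}$. There is exactly one $C^1$ solution of \eqref{model}, \eqref{defQ} on $H\times[0,\infty)$ with these data such that $\om\ge0$, and $\om=0$ for $x_1\ge4$. Every smooth solution with these data is a restriction of it. Moreover $T_s>0$, and if $T_s<\infty$, then
\begin{equation}\label{blowup}
\lim_{t\uparrow T_s}\|\om(\cdot,t)\|_\infty=\infty .
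\end{equation}
\end{theorem}

We use the class of data from \cite{HORY}, with one condition weakened (see Remark \ref{rem}).

\begin{definition}\label{def:prep}
Consider parameters with
\begin{equation}\label{par1}
0<p_0<\tfrac12,\qquad p_1=1-p_0,\qquad 0<b_0<\de<1,\qquad 0<\phi_0<\phi_1,
\end{equation}
and let
\begin{align*}
D_0={}&\{b_0<x_1\le\de,\ 0\le x_2\le2\al(x_1-b_0)\}\\
&\cup\{\de<x_1<4,\ 0\le x_2\le2\al x_1\}.
\end{align*}
Nonnegative data $\om_0,\rho_0\in\cX$ are \emph{suitably prepared} if they are supported in $\{x_1<4\}$, if $\rho_0\le1$, and if
\begin{equation}\label{data}
\begin{aligned}
\phi_0x_1^{-p_0}<\om_0&<\phi_1x_1^{-p_1} &&\text{on } D_0\cap\{x_1<1\},\\
\om_0&<\phi_1 &&\text{on } D_0\cap\{x_1\ge1\},\\
\om_0&>\phi_0 &&\text{on } D_0\cap\{1\le x_1<3\},\\
\rho_0&=1 &&\text{on } D_0\cap\{x_1<3\}.
\end{aligned}
\end{equation}
We denote by $M$ the maximum of $\om_0$ on $D_0\cap\{x_1\ge1\}$, so that $M<\phi_1$.
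\end{definition}

\begin{theorem}\label{thm:main}
Let $\al>0$ and $c=\dfrac{\al^2}{96(1+4\al^2)^2}$. Choose any parameters satisfying \eqref{par1} and
\begin{equation}\label{par2}
\frac2c\le\phi_0\phi_1\le\frac1{2p_0},\qquad
T^*:=\frac{b_0^{p_0}}{c\,p_0\phi_0}\le\frac1{6\phi_1},
\end{equation}
and put $b(t)=b_0(1-t/T^*)^{1/p_0}$. Then the following holds for all suitably prepared data.
\begin{enumerate}
\item[(a)] The smooth solution blows up in finite time: $0<T_s\le T^*$, and \eqref{blowup} holds.
\item[(b)] Let $\Phi=\max\{\phi_1,M+T^*\}$. For $0\le t\le T^*$, and in particular for $t<T_s$,
\begin{equation}\label{bounds}
\phi_0x_1^{-p_0}<\om(\bx,t)<\Phi x_1^{-p_1}
\qquad\big(b(t)<x_1<1,\ \ 0\le x_2\le2\al(x_1-b(t))\big).
\end{equation}
If $T^*\le\phi_1-M$, the constant in the upper bound is $\Phi=\phi_1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}\leavevmode
\begin{enumerate}
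\item Admissible parameters exist for every $\al$. Take $p_0\le c/4$, any $\de\in(0,1)$, $\phi_1$ large, $\phi_0=2/(c\phi_1)$, and finally $b_0$ small. The ratio $\phi_1/\phi_0$ can be as large as we wish, and $T^*$ as small as we wish. For an example of suitably prepared data, let $\phi_1\ge3\phi_0$ and take $\rho_0=\chi$, $\om_0=2\phi_0x_1^{-1/2}\chi$. Here $0\le\chi\le1$ is a cutoff in $\cX$, supported in $\{x_1<4\}$ and equal to $1$ on $D_0\cap\{x_1\le3\}$. These data have $\phi_1-M\ge\phi_0$.

\item The definition in \cite{HORY} asks for $\rho_0=1$ on all of $D_0$, which no continuous function supported in $\{x_1<4\}$ satisfies. We require it only for $x_1<3$, as the proof there does.

\item The main theorem of \cite{HORY}, its Theorem 2, asserts (a) and the case $x_2=0$, $t<T_s$ of \eqref{bounds} with $\Phi=\phi_1$, for some choice of the parameters and of $b$. It is proved there under the condition $T^*<\phi_1-M$, which is among the hypotheses of \cite[Theorem 3]{HORY} but is not repeated in the main statement. In other words, $b_0$ is chosen small in terms of the margin $\phi_1-M$. (In \cite{HR} this margin is part of the definition of prepared data.) Theorem \ref{thm:main} contains this result in full, with $b(0)=b_0$ and with $b$ and $T^*$ independent of the data. It also shows that blowup and the lower bound need no margin.

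\item Without a margin, the upper bound with $\Phi=\phi_1$ and $b(0)=b_0$ is false for any parameters. Indeed, modify prepared data so that $\om_0(x_1,0)=\phi_1-\eps$ for $1\le x_1\le2$, keeping the supports fixed and $\|\om_0\|_\infty$ bounded as $\eps\to0$. By \eqref{column} and \eqref{apriori} below, there is a time $t_0\in(0,T_s)$, independent of $\eps$, such that the particle found at $(1,0)$ at time $t_0$ started in $[1,2]\times\{0\}$. Then $\om(1,0,t_0)\ge\phi_1-\eps+t_0/2>\phi_1$ for small $\eps$, and the bound fails just to the left of $x_1=1$. The wording in \cite{HORY} does not prescribe $b(0)$, so taken literally it follows from (a) for such data too, but only vacuously: use $2-t/T^*$ on $[0,2T^*)$ in place of $b$.

\item For $t\ge T_s$, \eqref{bounds} refers to the solution from Theorem \ref{thm:exist}. At $t=T^*$ it holds on the whole segment $0<x_1<1$, $x_2=0$, whether or not $T_s=T^*$.
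\end{enumerate}
\end{remark}

\section{Existence of Solutions}\label{sec:exist}
\subsection{Particle trajectories and iteration}
Fix data as in Theorem \ref{thm:exist} and a time $T>0$. Let $\cB$ be the set of continuous functions $w\ge0$ on $H\times[0,T]$ that vanish for $x_1\ge4$. No bound is imposed as $x_1\to0$. For $w\in\cB$, define $Q=Q[w]$ and $\bu=\bu[w]$ by \eqref{defQ} with $w$ in place of $\om$. Since $\int_0^\infty k\,dy_2=1/(2y_1)$, we have for $x_1\le4$
\begin{equation}\label{column}
Q(\bx,t)\le\int_{x_1}^4\frac{m(y_1)}{2y_1}\,dy_1
\qquad\text{if } w(\by,t)\le m(y_1) \text{ on } \bx+S_\al .
\end{equation}
Differentiating the limits of integration in \eqref{defQ} gives $\partial_1Q=-\al J_\al$ and $\partial_2Q=J_\al-J_0$, where
\[
J_\beta(\bx,t)=\int_{x_1}^\infty(kw)\big(y_1,\,x_2+\beta(y_1-x_1),\,t\big)\,dy_1 .
\]
Thus $\bu$ and $\nabla\bu$ are continuous on $H\times[0,T]$.

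For $0<\eps<\min\{1,1/\al\}$, let $|\cdot|_\eps$ be the supremum norm on the compact convex set
\[
R_\eps=\{\eps\le x_1\le4,\ 0\le x_2\le x_1/\eps\}.
\]
These sets exhaust $H\cap\{x_1\le4\}$. If $\bx\in R_\eps$, the part of $\bx+S_\al$ with $y_1\le4$ lies in $R_\eps$. Hence the linear map $w\mapsto\bu[w]$ satisfies
\begin{equation}\label{lip}
|\bu[w](t)|_\eps+|\nabla\bu[w](t)|_\eps\le C_\eps|w(t)|_\eps ,
\end{equation}
also when $w$ is a difference of two elements of $\cB$.

Let $\bX(s)=\bX(s;\bx,t)$ be the trajectory with $\bX(t)=\bx$ and
\[
\dot X_1=-X_1Q,\qquad \dot X_2=X_2Q .
\]
Particles move to the left and upwards, $X_1X_2$ is constant, and the points with $x_1\ge4$ are at rest. Followed backwards in time, a trajectory therefore never leaves $R_\eps$. So it exists for $0\le s\le t$, and it is a $C^1$ function of $(s,\bx,t)$. We define
\begin{equation}\label{Gamma}
(\Gamma w)(\bx,t)=\om_0(\bX(0))+\rho_0(\bX(0))\int_0^t\frac{ds}{X_1(s)} .
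\end{equation}
This is the vorticity obtained by solving \eqref{model} with the prescribed velocity $\bu[w]$. It belongs to $\cB$ and is $C^1$. Since $X_1(s)\ge x_1$, it obeys a bound that does not depend on $w$:
\begin{equation}\label{apriori}
(\Gamma w)(\bx,t)\le\|\om_0\|_\infty+\|\rho_0\|_\infty\,t/x_1 .
\end{equation}

\begin{lemma}\label{lem:picard}
The map $\Gamma$ has a unique fixed point $\om\in\cB$, and $\Gamma^nw\to\om$ locally uniformly for every $w\in\cB$.
\end{lemma}

\begin{proof}
Let $w,\tilde w\in\cB$ be bounded by the right-hand side of \eqref{apriori}, and put $d(s)=|w(s)-\tilde w(s)|_\eps$. Below, $C$ depends only on $\eps$, $T$, $\al$ and the data. By \eqref{lip} and Gronwall's inequality, the two trajectories through $(\bx,t)\in R_\eps\times[0,T]$ differ by at most $C\int_0^td(s)\,ds$ on $[0,t]$. As $\om_0$, $\rho_0$ and $1/x_1$ are bounded and Lipschitz on $R_\eps$, it follows that
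\begin{equation}\label{volterra}
|\Gamma w(t)-\Gamma\tilde w(t)|_\eps\le C\int_0^t|w(s)-\tilde w(s)|_\eps\,ds .
\end{equation}
By induction, $|\Gamma^nw(t)-\Gamma^n\tilde w(t)|_\eps\le(\sup d)\,(CT)^n/n!$. Applied to two fixed points, this gives uniqueness. Applied to the first and second iterates of any element of $\cB$, it shows that the iterates converge uniformly on each $R_\eps\times[0,T]$. The limit is a fixed point by \eqref{volterra}.
\end{proof}

\subsection{Lifespan of smooth solutions}
\begin{proof}[Proof of Theorem \ref{thm:exist}]
Integration along trajectories shows that the $C^1$ solutions with $\om\in\cB$ are exactly the pairs with $\om=\Gamma\om$ and $\rho(\bx,t)=\rho_0(\bX(0;\bx,t))$. Since $T$ is arbitrary, Lemma \ref{lem:picard} gives global existence and uniqueness. For a smooth solution, $Q$ is bounded, so all trajectories go back to time $0$. Along them $\rho\ge0$ is constant and $\om$ is nondecreasing. Hence $\om\ge0$, particles move to the left, and $\om\in\cB$.

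Let $E=\supp\om_0\cup\supp\rho_0$, and let $\tau(\bz)\in(0,\infty]$ be the maximal existence time of the trajectory starting at $\bz\in E$. Because $X_1$ is nonincreasing and $X_1X_2$ is constant, $\tau(\bz)<\infty$ means that $X_1\to0$ as $t\uparrow\tau(\bz)$. As for any ODE, $\tau$ is lower semicontinuous, so it attains a minimum $\tau_0>0$ on $E$. Up to any time $T<\tau_0$, the trajectories from $E$ fill a compact subset of $H$, outside of which $\om$ and $\rho$ vanish. Thus $T_s\ge\tau_0$.

Suppose $\tau_0<\infty$, and take a trajectory from $E$ that reaches the axis at that time. By \eqref{column}, $\lambda=\log(4/X_1)$ satisfies
\[
\dot\lambda=Q\le\tfrac12\|\om(\cdot,t)\|_\infty\,\lambda .
\]
Since $\lambda\to\infty$, the norm $\|\om(\cdot,t)\|_\infty$ is unbounded on $[0,\tau_0)$. It is also nondecreasing there, because $\om$ is nondecreasing along the trajectories from $E$. Hence it tends to infinity, and $T_s=\tau_0$.
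\end{proof}

\section{Construction of Singular Solutions}\label{sec:sing}
We now assume the hypotheses of Theorem \ref{thm:main} and take $T=T^*$. By \eqref{par2} we have $\phi_1>1>T^*$, and so $\phi_1\le\Phi\le2\phi_1$. Therefore
\begin{equation}\label{facts}
\Phi T^*\le\tfrac13,\qquad p_0\phi_0\Phi\le1\le c\,p_1\phi_0\Phi .
\end{equation}
The function $b$ solves $\dot b=-c\phi_0b^{p_1}$. We work on a moving triangle and a fixed outer region:
\begin{align*}
\Delta_t&=\{\bx\in H: x_1\le1,\ x_2\le2\al(x_1-b(t))\},\\
O&=\{\bx\in H: 1\le x_1<4,\ x_2\le2\al x_1\}=D_0\cap\{x_1\ge1\}.
\end{align*}

\begin{definition}
A function $w\in\cB$ is \emph{controlled} if, for all $t\in[0,T^*]$,
\begin{gather}
\phi_0x_1^{-p_0}\le w\le\Phi x_1^{-p_1}\quad\text{on }\Delta_t,\label{inner}\\
w\le\Phi\quad\text{on }O,\qquad\quad w\ge\phi_0\quad\text{on }O\cap\{x_1\le2\}.\label{outer}
\end{gather}
\end{definition}

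\begin{lemma}\label{lem:Q}
If $w$ is controlled, then $Q=Q[w]$ satisfies
\[
Q<\Phi\quad\text{on }O,\qquad\quad
c\,\phi_0x_1^{-p_0}<Q<\Phi x_1^{-p_1}\quad\text{on }\Delta_t .
\]
\end{lemma}

\begin{proof}
The part of $\bx+S_\al$ with $y_1<4$ lies in $O$ if $\bx\in O$, and in $\Delta_t\cup O$ if $\bx\in\Delta_t$. So \eqref{column} gives $Q\le\Phi\log2<\Phi$ on $O$. On $\Delta_t$ it gives, since $2p_1>1$,
\[
Q\le\Phi\Big(\frac{x_1^{-p_1}-1}{2p_1}+\log2\Big)<\Phi x_1^{-p_1}.
\]
For the lower bound, keep only the points $\by=\bx+(\xi,\eta)$ with $0\le\xi\le x_1$ and $0\le\eta\le\al\xi$. They satisfy $y_1\le2x_1\le2$ and $\eta\le y_2\le2\al y_1$. Hence
\[
w(\by,t)\ge\phi_0(2x_1)^{-p_0}>\tfrac12\phi_0x_1^{-p_0},\qquad
k(\by)\ge\frac{y_2}{(1+4\al^2)^2y_1^3}\ge\frac{\eta}{8(1+4\al^2)^2x_1^3}.
\]
The integral of $\eta$ over this set is $\al^2x_1^3/6$, which yields $Q>c\phi_0x_1^{-p_0}$.
\end{proof}

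\begin{theorem}\label{thm:control}
If $w$ is controlled, then so is $v=\Gamma w$. Moreover, $v$ satisfies \eqref{inner} with strict inequalities wherever $b(t)<x_1<1$.
\end{theorem}

\begin{proof}
Let $\bX(s)$, $0\le s\le t$, be the trajectory of $\bu[w]$ with $\bX(t)=\bx$. Lemma \ref{lem:Q} is available at all times.

\emph{Case 1: $\bx\in O$.} Backwards in time the particle moves to the right and downwards, so $\bX(s)\in O$ for $s\le t$. By \eqref{Gamma}, $v(\bx,t)\le M+t\le\Phi$. If $x_1\le2$, then $Q<\Phi$ and \eqref{facts} give $X_1(0)\le2e^{1/3}<3$. In that case \eqref{data} implies
\begin{equation}\label{entry}
\rho_0(\bX(0))=1,\qquad v(\bx,t)\ge\om_0(\bX(0))>\phi_0 .
\end{equation}
This proves \eqref{outer}.

\emph{Case 2: $\bx\in\Delta_t$.} Let $\sigma$ be the first time in $[0,t]$ at which $X_1\le1$. For $s\in[\sigma,t]$, we have $\bX(s)\in\Delta_s$ exactly when
\[
h(s):=X_1(s)-\frac{X_2(s)}{2\al}-b(s)\ge0 .
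\]
At any such time $X_1\ge b$, and Lemma \ref{lem:Q} gives
\begin{equation}\label{hdot}
\dot h\le-X_1Q+c\phi_0b^{p_1}<c\phi_0\big(b^{p_1}-X_1^{p_1}\big)\le0 .
\end{equation}
Thus $h$ cannot rise from a negative value to zero. Since $h(t)\ge0$, we conclude that $\bX(s)\in\Delta_s$ for all $s\in[\sigma,t]$.

We claim that $\rho_0(\bX(0))=1$ and that $v$ satisfies \eqref{inner} at $(\bX(\sigma),\sigma)$. If $X_1(\sigma)=1$, then $\bX(\sigma)\in O$, and the claim follows from Case 1 and \eqref{entry}. Otherwise $\sigma=0$, and $\bX(0)$ either lies in $D_0\cap\{x_1<1\}$ or is the vertex $(b_0,0)$. The claim then follows from \eqref{data} and continuity.

Along the trajectory we now have $\frac{d}{ds}v=1/X_1$ and $\frac{d}{ds}X_1^{-p}=pQX_1^{-p}$. By Lemma \ref{lem:Q}, the relation $p_0+p_1=1$ and \eqref{facts}, it follows that on $[\sigma,t]$
\begin{align*}
\frac{d}{ds}\big(v-\phi_0X_1^{-p_0}\big)&=\frac1{X_1}-p_0\phi_0QX_1^{-p_0}>\frac{1-p_0\phi_0\Phi}{X_1}\ge0,\\
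\frac{d}{ds}\big(\Phi X_1^{-p_1}-v\big)&=p_1\Phi QX_1^{-p_1}-\frac1{X_1}>\frac{c\,p_1\phi_0\Phi-1}{X_1}\ge0 .
\end{align*}
Both differences are nonnegative at time $\sigma$. So they are nonnegative at time $t$, which is \eqref{inner}, and they are positive if $\sigma<t$. If $\sigma=t$ and $b(t)<x_1<1$, then $t=0$ and $\bx\in D_0$, and the strict inequalities follow from \eqref{data}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\le\theta(x_1)\le1$ be continuous, equal to $1$ for $x_1\le2$ and to $0$ for $x_1\ge4$. The time-independent function $w=\phi_0\max\{1,x_1^{-p_0}\}\,\theta(x_1)$ is controlled. By Theorem \ref{thm:control}, so is every iterate $\Gamma^nw$. By Lemma \ref{lem:picard}, so is their limit, the solution $\om$. Since $\om=\Gamma\om$, Theorem \ref{thm:control} gives the strict inequalities \eqref{bounds}. This proves (b).

As $b(T^*)=0$, we have $\om(x_1,0,T^*)>\phi_0x_1^{-p_0}$ for all $0<x_1<1$. Thus $\om(\cdot,T^*)$ is unbounded, and $T_s\le T^*$. The rest of (a) follows from Theorem \ref{thm:exist}.
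\end{proof}

\end{document}
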